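# The Grothendieck group classifies clusters of continuous type A up to mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rock introduced continuous mutation for the clusters of a continuous quiver of type A and asked which clusters it connects. We answer this for every orientation. Two clusters are connected if and only if they span the same subgroup of the Grothendieck group up to a countable subgroup, and then a single long sequence of continuous mutations connects them. Under a weaker notion of convergence, the complete invariant is a geodesic lamination. In both cases the space of mutations has exactly $2^{\aleph_0}$ path components.

## 1. Introduction

A continuous quiver $A_{\mathbb R,S}$ of type A is the real line with an orientation that reverses at a closed discrete set $S$, possibly empty or infinite. Its indecomposable finitely generated representations are interval modules [IRT1]. A *cluster* (an $\mathbf E$-cluster in [IRT3]) is a maximal set of pairwise Ext-orthogonal indecomposables. A *mutation* replaces one member of a cluster by another indecomposable, giving a new cluster.

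### Previous results

For a finite quiver of type A, mutation connects all tilting modules [HU]. Baur and Gratz [BG] proved that transfinite mutations connect all triangulations of the completed ∞-gon. Çanakçı and Felikson [CF] proved an analogous theorem for surfaces whose marked points have finitely many accumulation points. Both papers allow arcs to be added at limit stages. Fossas and Parlier [FP] determined the components for simultaneous flips on surfaces of infinite type. All these results concern countable triangulations.

For continuous quivers, Rock defined continuous mutation and proved that, when $S=\emptyset$, the cluster of injectives is strongly reachable from the cluster of projectives [R, Theorem D]. Rock expected this to extend to finite $S$. I know of no stronger reachability result. The later papers [LZ, LLZ] classify, for linear orientation, the clusters that are uniform between finitely many critical points.

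The paper [R] ends with four questions (§3.5):

- Is the space of mutations path connected?
- What are its path components?
- Does reachable imply strongly reachable?
- Which clusters are strongly reachable from the projectives?

We answer all four, for every $S$.

### Definitions

A *continuous mutation* [R, §3.1] is a bijection of clusters $\mu:T\to T'$ fixing $T\cap T'$ pointwise, together with an injection $f:T\setminus T'\to[0,1]$. For every initial segment $J$ of $[0,1]$, replacing $X$ by $\mu X$ whenever $f(X)\in J$ must give a cluster. Thus at most one mutation happens at each time. The inverse of a continuous mutation is again one.

A *long sequence* is a family of continuous mutations $\mu_n:T_n\to T_{n+1}$, $n\in\mathbb Z$. A *thread* is the trajectory of one element under these bijections.

- The sequence *converges weakly* from $T$ to $T'$ if each member of $T$ lies in $T_n$ for $n\ll0$, and each member of $T'$ lies in $T_n$ for $n\gg0$.
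- It *converges* if, in addition, every thread is eventually constant in both directions. Then $T$ and $T'$ are canonically its limit and colimit, and $T'$ is *strongly reachable* from $T$.

Order $\mathcal I=[0,1]\times\{0,1\}$ lexicographically. A *mutation path* [R, §3.3] is a functor $\tau\mapsto T_\tau$ from $\mathcal I$ to sets in which each $T_{(t,0)}\to T_{(t,1)}$ is a mutation or the identity of a cluster. A *step function* on $\mathcal I$ is a locally constant function. Equivalently, it is constant apart from finitely many jumps from $(t,0)$ to $(t,1)$.

- A path is *tame* if its maps are bijections and every thread is a step function.
- It is *weakly tame* if, for each $X$, the truth value of $X\in T_\tau$ is a step function.

Tame paths are weakly tame. Indeed, $X\in T_\tau$ is then an open condition on $\tau$, and so is $X\notin T_\tau$, by maximality.

Rock's *space of mutations* is the set of mutations and identities of clusters, with the finest topology making the maps $t\mapsto(T_{(t,0)}\to T_{(t,1)})$ continuous. We write $\mathbf E$ for this space when tame paths are used, and $\mathbf E_w$ when weakly tame paths are used. Two clusters are *reachable* from one another if their identities lie in one path component.

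**Remark.** No convergence condition is made explicit in [R], but one is needed. All clusters have cardinality $2^{\aleph_0}$ (Lemma 2). Without a condition, every function from $[0,1]$ to the set of mutations would therefore come from a path, and the space would be indiscrete. Likewise, a colimit of sets remembers only a cardinality. Our two notions of convergence correspond to the two in [BG]: either all threads stabilize, or one keeps those that do. We solve the problem for both.

### Results

Let $K_0$ be the Grothendieck group of finitely generated representations. Let $\langle T\rangle\le K_0$ be the span of the classes, equivalently the $g$-vectors, of the members of $T$.

Two distinct elements of $[-\infty,\infty]$ are *neighbours* in $T$ if they are the endpoints of the support of a member of $T$. A number $x\in\mathbb R\setminus S$ is *lone* if it has no neighbour. A pair $\{x,y\}\subset\mathbb R\setminus S$ is a *leaf* if each is the only neighbour of the other.

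**Theorem A.** *For every $S$ and all clusters $T,T'$, the following are equivalent.*

1. *$T'$ is reachable from $T$ in $\mathbf E$.*
2. *$T'$ is strongly reachable from $T$.*
3. *$\langle T\rangle+G=\langle T'\rangle+G$ for some countable subgroup $G\le K_0$.*
4. *$T$ and $T'$ have the same leaves and the same lone points, with countably many exceptions.*

In the circle model of §2, the leaves of $T$ are pairwise disjoint chords. Let $\Lambda(T)$ be their set of condensation points in the space of chords. It is a geodesic lamination. Call the set of condensation points of any family of pairwise disjoint chords with endpoints in $\mathbb R\setminus S$ a *perfect lamination*. For laminations in continuous cluster theory, see [IT, IR].

**Theorem B.** *For every $S$ and all clusters $T,T'$, the following are equivalent.*

1. *$T'$ is reachable from $T$ in $\mathbf E_w$.*
2. *Some long sequence converges weakly from $T$ to $T'$.*
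3. *$T$ and $T'$ have the same leaves, with countably many exceptions.*
4. *$\Lambda(T)=\Lambda(T')$.*

*Every perfect lamination equals $\Lambda(T)$ for some cluster $T$.*

**Corollary C.** *For every $S$, both $\mathbf E$ and $\mathbf E_w$ have exactly $2^{\aleph_0}$ path components. A cluster $T$ is strongly reachable from the projectives if and only if $K_0/\langle T\rangle$ is countable. In particular, this holds for the injectives and for every cluster that generates the bounded derived category.*

Sections 2 and 3 establish the invariants. The main work, in §§4–8, is to construct the long sequences. We cut along the common lamination, approximate each piece by clusters governed by finite trees, and use Ramsey's theorem to bring every thread to rest.

## 2. The combinatorial model

### Arcs

A *cut* is a symbol $x^-$ or $x^+$ with $x\in\mathbb R$. We include $-\infty$ as a cut if $S$ is bounded below, and $+\infty$ if $S$ is bounded above. Cuts are linearly ordered, with $x^-<x^+$.

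The indecomposables correspond to *arcs*: pairs $(a,b)$ of cuts with $a<b$. We write $uv$ for the arc joining $u$ and $v$, whichever is smaller, and put $s_x=(x^-,x^+)$. An arc is *on* a set if both its endpoints belong to it.

Colour $x^-$ black or white according to the direction of the quiver just left of $x$. Colour $x^+$ according to the direction just right of $x$. Give $\pm\infty$ the colour of the nearby cuts. A *segment* is a maximal interval of cuts of one colour. The *cyclic order* lists the black cuts increasingly and then the white cuts decreasingly.

Two arcs *cross* if their four endpoints are distinct and alternate in the cyclic order. They *abut* if one ends where the other starts. For $c_0<c_1<c_2<c_3$, the crossing pair is

- $(c_0,c_2),(c_1,c_3)$ if $c_1$ and $c_2$ have the same colour;
- $(c_0,c_3),(c_1,c_2)$ otherwise.

Two arcs are Ext-orthogonal, or *compatible*, exactly when they neither cross nor abut. This is the geometric model of [R, §2], following [BGMS], written in terms of cuts.

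To check the rule, note that two interval modules and their extensions are constant on the pieces of a finite subdivision of $\mathbb R$. So we may work with a finite quiver of type A, where $\operatorname{Ext}^1(X,Y)\ne0$ exactly when the Euler form is negative. For disjoint supports, this means that an arrow leads from $\operatorname{supp}X$ to $\operatorname{supp}Y$. For intersecting supports, it means that the arrows at both ends of the intersection do so.

We identify the class of $(a,b)$ with $e_b-e_a$ in the free abelian group on the cuts. These differences generate $K_0$: short exact sequences give the relations $(a,b)+(b,c)=(a,c)$, and dimension vectors show that there are no others. Regard a set of arcs as a graph on the cuts. Its span then determines, and is determined by, its connected components.

### Finite sets of cuts

Let $F$ be a finite set of cuts. A *tree on $F$* is a compatible set of arcs forming a spanning tree of $F$. Two incompatible arcs on $F$ are *exchangeable on $F$* if both of the following hold.

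- If their left endpoints differ in colour, then the smaller is $\min F$, or some cut of $F$ strictly between them has the colour of the larger.
- If their right endpoints differ in colour, then the larger is $\max F$, or some cut of $F$ strictly between them has the colour of the smaller.

**Lemma 1.**

(a) *Every compatible set is a forest. Every compatible set on $F$ extends to a tree on $F$.*

(b) *Any two trees on $F$ are connected by mutations through trees containing their intersection.*

(c) *The two arcs involved in a mutation of trees are exchangeable. Conversely, let $X,Y$ be exchangeable on $F$, and let $U\cup\{X\}$ and $U\cup\{Y\}$ be compatible sets on $F$. Then there is $r\supseteq U$ such that $r\cup\{X\}$ and $r\cup\{Y\}$ are trees on $F$.*

(d) *A mutation of a cluster $T$ preserves $\langle T\rangle$.*

*Proof.* A cycle of non-crossing arcs visits its vertices in cyclic order. It therefore runs monotonically from its least vertex to its greatest and back, and two of its arcs abut at any third vertex. So compatible sets are forests.

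We use a form of the polygon model of [CCS]. Place $F$ on a line. Its black cuts divide the line into open *black gaps*, and its white cuts divide it into *white gaps*. Take these $|F|+2$ gaps as the vertices of a polygon, black gaps increasingly and then white gaps decreasingly.

Represent $(a,b)$ by the diagonal from the gap ending at $a$ to the gap beginning at $b$. This moves left endpoints slightly left and right endpoints slightly right. Hence two arcs are incompatible exactly when their diagonals cross. Each remaining diagonal joins a black gap to a white gap overlapping it. Call these diagonals *vertical*. No two of them cross.

(a) A face with at least four vertices has two crossing diagonals, and they are not both vertical. So a compatible set extends to a triangulation without vertical diagonals. This is a forest with $|F|-1$ arcs, hence a tree.

(b) Cut the polygon along the common diagonals. The vertical diagonals inside a piece do not cross, so some vertex of the piece lies on none of them. Both triangulations of the piece can be flipped to the fan at that vertex, creating only diagonals at that vertex.

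(c) Incompatible arcs $X=(a,b)$ and $Y=(c,d)$ span a quadrilateral. Two of its sides represent $(a,d)$ and $(c,b)$, a degenerate pair giving a side of the polygon. The other two join the gaps ending at $a,c$ and the gaps beginning at $b,d$. Exchangeability says precisely that neither of these is vertical. This proves the first claim.

A diagonal crossing neither $X$ nor $Y$ crosses no side of the quadrilateral. For the converse, extend $U$, the sides and $X$ to a triangulation as in (a), and flip $X$.

(d) If $X$ is replaced by $Y$, the last observation and maximality put $(a,d)$ and $(c,b)$ in both clusters, omitting a degenerate pair. In $K_0$ we have $X+Y=(a,d)+(c,b)$. ∎

### Generic points

Send a cut at position $x$ to the point of the unit circle with abscissa $\tanh x$, on the lower semicircle if the cut is black and on the upper one if it is white. Call the images *points*. This map respects the cyclic order.

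Each $x\in\mathbb R\setminus S$ gives one *ordinary* point, carrying the two cuts $x^\pm$. The other points are countable in number and carry one cut each. An arc *touches* the points under its endpoints. Neighbours are now understood among points, which does not affect leaves or lone points. For a cut $w$, let $A_w$ be the set of other points joined to $w$ by an arc of $T$.

A countable set $C$ of points is *adapted* to $T$ if it contains:

- all non-ordinary points;
- all points with at least two neighbours;
- every point that is joined to both cuts of an ordinary point of $C$.

Points outside $C$ are *free*. A *$C$-cut* is a cut over $C$, and a *$C$-arc* joins two $C$-cuts.

If $w<x^-$, call $(w,x^+)$ the *spoke* at $x$ from $w$, and $(w,x^-)$ its *twin*. If $w>x^+$, the spoke is $(x^-,w)$ and its twin is $(x^+,w)$.

**Lemma 2.**

(a) *Given countably many clusters, every countable set of points lies in a set adapted to all of them.*

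(b) *If $C$ is adapted to $T$, each free point $x$ is of exactly one of three kinds.*

- *It is lone, and the only arc of $T$ touching it is $s_x\in T$.*
- *It belongs to a leaf of two free points.*
- *It is* attached*: the arcs touching it are a spoke from a $C$-cut, together with either $s_x$ or the twin of that spoke.*

(c) *The closure of $A_w$ contains no lone point.*

*Proof.* (a) If $x$ has neighbours $y\ne z$, surround $x,y,z$ by disjoint circular intervals from a fixed countable basis. If two different points $x$ gave the same triple of intervals, two of their four chords would cross. So only countably many points have two neighbours.

Also, at most one other point is joined to both cuts of a given point, since two such points would produce a crossing. Now close the given set under the required conditions in countably many steps.

(b) For ordinary $x$, the arc $s_x$ crosses nothing, so it lies in $T$ if $x$ is lone. Otherwise $x$ has exactly one neighbour $y$. If $y$ is free, we have a leaf. If $y\in C$, then $x$ is joined to just one cut $w$ over $y$. All three arcs on $\{w,x^-,x^+\}$ are compatible with the arcs of $T$ not touching $x$. By maximality, $T$ contains one of the two trees on this set.

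(c) Suppose that $x\in\overline{A_w}$ is lone, and let $Z\in T\setminus\{s_x\}$. The spoke at $x$ from $w$ has the same position relative to $Z$ as the arcs of $T$ from $w$ to points sufficiently near $x$. So it is compatible with $Z$. It is also compatible with $s_x$, hence belongs to $T$. This is a contradiction. ∎

Let $G_C\le K_0$ be the countable subgroup spanned by the $C$-arcs.

**Lemma 3.** *Let $C$ be adapted to $T$ and $T'$. Then $\langle T\rangle+G_C=\langle T'\rangle+G_C$ if and only if $T$ and $T'$ have the same free lone points and the same leaves of free points. Consequently (3) and (4) of Theorem A are equivalent.*

*Proof.* Add all $C$-arcs to the graph $T$. By Lemma 2(b), there is now one component for each free lone point, one for each leaf of free points, and one containing everything else. This gives the first claim.

For the second, note that only countably many leaves meet $C$. Moreover, $C$ can be chosen to contain any given countable set of points, and so that $G_C$ contains any given countable subgroup. ∎

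## 3. Invariance along paths

We prove (1)⇒(4) in Theorem A, (1)⇒(3) in Theorem B, and (2)⇒(1) in both.

Let $(T_\tau)$ be a weakly tame path. Choose $C$ adapted to all $T_{(t,i)}$ with $t$ rational. Every finite subset of any $T_\tau$ lies in one of these clusters. Each requirement in the definition of an adapted set is witnessed by at most two arcs, so $C$ is adapted to every $T_\tau$.

By Lemmas 1(d) and 3, a single mutation along the path changes neither the free lone points nor the leaves of free points.

Two free points form a leaf exactly when one of the four arcs between them is present. This is a step function without jumps, hence constant. So all $T_\tau$ have the same leaves of free points.

Now let the path be tame, and let $x$ be a free point in none of these leaves. It is touched by one arc if it is lone, and by two otherwise. A single mutation preserves this number, so the removed arc touches $x$ if and only if the inserted arc does.

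Whether a given thread touches $x$ is therefore a step function without jumps. Hence the number of arcs touching $x$ is constant along the whole path, and all $T_\tau$ have the same free lone points.

It follows that each class for condition A(4) gives an open and closed subset of $\mathbf E$, since its preimage under any tame path is empty or everything. The same holds for B(3) and $\mathbf E_w$. This proves the first two implications.

Given a long sequence from $T$ to $T'$, run the $\mu_n$ during disjoint closed subintervals of $(0,1)$, ordered like $\mathbb Z$ and accumulating at $0$ and $1$. Put $T$ at time $0$ and $T'$ at time $1$. A convergent sequence gives a tame path.

A weakly convergent sequence gives a weakly tame path, with arbitrary bijections at the two ends. Indeed, an arc of $T'$ is eventually present. An arc outside $T'$ is incompatible with one in $T'$, so it is eventually absent. The same applies to $T$. This proves (2)⇒(1).

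## 4. Cutting along a lamination

For a set $P$ of cuts, a *$P$-cluster* is a maximal compatible set of arcs on $P$. Continuous mutations and long sequences of $P$-clusters are defined as before.

Let $L_0$ be a family of pairwise disjoint chords with ordinary endpoints. All but countably many elements of a subset of $\mathbb R$ are condensation points of it from both sides. Apply this to the left endpoints of the chords between each pair of disjoint rational intervals avoiding $S$. We obtain $L\subseteq L_0$, with countable complement, such that every chord of $L$ is a condensation point of $L$ from both sides.

Partition the points into *blocks*. The two endpoints of a chord of $L$ form a block. Two of the remaining points lie in the same block if no chord of $L$ separates them. We identify a block with the set of cuts over it.

**Lemma 4.** *Blocks are closed sets of points, and only countably many have more than two points. Any choice of a $P$-cluster for each block $P$ gives a cluster. Every cluster having all chords of $L$ as leaves arises in this way.*

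*Proof.* Each chord of $L$ is approached from both sides by others, so any two blocks are strictly separated by a chord of $L$. Hence blocks are closed and have disjoint convex hulls. Only countably many of these hulls have interior.

Arcs on different blocks are compatible. An arc joining different blocks crosses a chord of $L$, and every tree on the four cuts of that chord contains an arc joining its two points. The last two assertions follow. ∎

The rest of the construction proves the following.

**Proposition 5.** *Let $T,T'$ have the same leaves with countably many exceptions. Take $L_0$ to be their common leaves, and let $P$ be a block with more than two points. Then a long sequence of $P$-clusters converges weakly from $T|_P$ to $T'|_P$. If the lone points also agree with countably many exceptions, the sequence can be chosen convergent.*

This gives A(4)⇒(2) and B(3)⇒(2). On each block with at most two points, Lemma 1(b) supplies a finite sequence of mutations, which we pad with identities. To perform step $n$ on all blocks together, give the countably many large blocks disjoint time intervals in $[0,1/2)$. Give the small blocks distinct times in $[1/2,1]$. By Lemma 4, the result is a continuous mutation.

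## 5. Standard clusters

In this section $P$ is the set of cuts over a closed set $\bar P$ of points. We fix:

- a countable set $C$ containing the rational points, the non-ordinary points, and the points of $\bar P$ that are not limits of $\bar P$ from both sides;
- a set $E\subseteq\bar P\setminus C$ such that $\bar P\setminus E$ is an increasing union of closed sets $K_0\subseteq K_1\subseteq\cdots$.

Until the end of §8, all cuts and arcs are on $P$. We construct $P$-clusters whose free lone points are exactly the points of $E$.

### Boxes

We define nested intervals of $P$, called *boxes*, by a Lusin scheme for $E$. The *roots*, of depth $0$, are the nonempty intersections of $P$ with segments.

Given a box $B$ of depth $k$, let $O$ be the open set of real numbers strictly between the positions of $\min B$ and $\max B$ and outside $K_k$. Cover the irrationals in $O$ by disjoint open intervals with rational endpoints, length less than $1/(k+1)$, and closure in $O$. For each such interval that meets $E$, with endpoints $y<z$, make $P\cap[y^+,z^-]$ a *child* of $B$.

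After this recursion, add terminal children. Let $v\in B\setminus\{\min B,\max B\}$ lie in no child so far. Add the child $\{v\}$ if $v$ is a $C$-cut, and the child $\{x^-,x^+\}$ if $v$ lies over a free point $x$.

The construction has the following properties.

- Every box has a least and a greatest element, its *endpoints*. These are $C$-cuts, except for the terminal boxes over free points. Call the boxes with $C$-cuts as endpoints *$C$-boxes*.
- Every box is the disjoint union of its set of endpoints and its children.
- A cut not over $E$ lies in finitely many boxes and is an endpoint of exactly one.
- Each $x\in E$ lies strictly inside a sequence of boxes shrinking to $x$.

For a box $B$, let $H(B)$ consist of:

- the arc $(\min B',\max B')$, for each box $B'\subseteq B$ with more than one cut;
- the arc $(\min B',\max B'')$, for each box $B'\subseteq B$ and each child $B''$ of $B'$;
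- the arc $s_x$, for each $x\in E$ under $B$.

These arcs lie in one segment and are nested or disjoint as intervals of cuts, so they are compatible. They connect all cuts of $B$ not over $E$.

### Frames and patterns

A *frame* is a finite nonempty family of $C$-boxes, closed under taking parents, whose roots are consecutive. We also require that, on each side of these roots, each colour occurs among the remaining roots either infinitely often or not at all. Any finite set of $C$-boxes lies in a frame.

We denote a frame by the set $F$ of endpoints of its boxes. Its *core* is the union of its roots. A *tail* is a nonempty union of all remaining roots of one colour on one side. There are at most four tails, and each is an interval of $P$ in the cyclic order.

A right tail with roots $B_0<B_1<\cdots$ has the *fountain*
$$\{(\min B_0,\max B_j):j\ge1\}.$$
Left tails have the mirror-image fountains.

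A *cell* is a nonempty set consisting of all cuts of $P$ strictly between two consecutive elements of $F$. It is a union of children of the smallest box of the frame containing it. Call these children its *beads*. All cuts of a cell have the same position, in both orders, relative to the cuts outside it.

Choose a cut $v_Q$ in each cell $Q$, and let $F^+$ consist of $F$ and all the $v_Q$. A *pattern* is a tree $u$ on $F^+$ containing a tree $t$ on $F$.

An arc from $v_Q$ to a cut outside $F\cup Q$ separates the two cuts of $F$ bounding $Q$, so it crosses an arc of $t$. Hence each $v_Q$ has exactly one arc in $u$, say $w_Qv_Q$, and $w_Q\in F$.

The *standard cluster* $N(u)$ consists of:

- the tree $t$;
- for each bead $B$ of each cell $Q$, the set $H(B)$ and the *tether* of $B$, which is $(w_Q,\max B)$ if $w_Q<v_Q$ and $(\min B,w_Q)$ otherwise;
- for each tail, its fountain and the sets $H(B)$ for its roots.

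We check that $N(u)$ is a $P$-cluster.

*Compatibility.* An arc on a cyclic interval is compatible with every arc having no endpoint in that interval. The tether of $B$ is compatible with $H(B)$, because it ends at $\max B$ or starts at $\min B$. The same applies to fountain arcs. Tethers in one cell are compatible with each other. Relative to arcs with no endpoint in that cell, they behave like $w_Qv_Q$. These observations cover all pairs.

*Maximality.* Let $Y\notin N(u)$ be compatible with $N(u)$. It cannot touch a point $x\in E$, for it would cross $(\min B,\max B)$ for a small box $B$ around $x$. By Lemma 1(a), it joins different components. Apart from the cuts over $E$, the components are the core and the tails.

So $Y$ has exactly one endpoint in some tail, say a right tail. Compatibility with the fountain forces $Y$ to start at the minimum of that tail. It then ends in the other right tail and is incompatible with that tail's fountain. This is a contradiction.

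### Moves

A standard cluster is always considered together with its frame.

**Sweeps.** Suppose two patterns differ only in the arc at $v_Q$. The two arcs are incompatible and share an endpoint, so they are $(w,v_Q)$ and $(v_Q,w')$. Replace the tethers $(w,\max B)$ by $(\min B,w')$, taking the beads of $Q$ from right to left. This is the kind of continuous mutation used in [R, §3.2].

The beads can be given distinct real times in this order. Indeed, enumerate the $C$-cuts as $c_1,c_2,\dots$. The function
$$B\longmapsto\arctan(\text{position of }\min B)+\sum_{c_j\le\min B}2^{-j}$$
is bounded and strictly increasing on beads.

At an intermediate stage, the only new pairs to check are $(w,\max B)$ and $(\min B',w')$ with $B<B'$. These are compatible. The maximality argument is unchanged. So a sweep is a continuous mutation.

**Lemma 6.** *A standard cluster can be turned into one with any prescribed larger frame by finitely many continuous mutations that move only fountain threads. If the frame is large enough, a given thread on a $C$-arc ends on an arc on the new frame.*

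*Proof.* Add one box at a time. Adding a bead $B$ does not change the cluster. Its tether joins the tree, as does $(\min B,\max B)$ if $B$ has more than one cut. The parts of the old cell on either side keep their cut $w_Q$. The interior of $B$, if nonempty, becomes a cell tethered to $\min B$.

Now add a root adjacent to the core, say on the right. It is the first root of a tail $B_0<B_1<\cdots$. Put $l_j=\min B_j$ and $r_j=\max B_j$. Extend $u$ to a tree on $F^+\cup\{r_0\}$. As observed above, the new arc cannot meet any $v_Q$, so it is $(a,r_0)$ with $a\in F$. Perform two continuous mutations:

1. Replace $(l_0,r_{j+1})$ by $(a,r_j)$ at time $1/(j+1)$, for $j\ge0$.
2. Replace $(a,r_j)$ by $(l_1,r_{j+1})$ at time $1-1/(j+1)$, for $j\ge1$.

At a proper intermediate stage, the arcs $(a,r_j)$ are present for all $j\ge i$, for some $i$. The fountain arcs present end at or before $r_i$. In the second mutation, $(a,r_0)$ is also present. These arcs are compatible with each other and with the unchanged arcs, and they connect this tail to the core.

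The maximality argument leaves one new case. An arc $(m,z)$ might run from the minimum of the other right tail into this tail. Then $m,z$ have different colours and $a<m<z<r_j$ for large $j$. So it crosses $(a,r_j)$.

The result is standard for the larger frame. The thread on $(l_0,r_1)$ has entered the core, and every other thread of this fountain is one step closer to it. The final assertion follows. ∎

By a *move* we mean a sweep, a single mutation of $C$-arcs between standard clusters, or one of the two continuous mutations in Lemma 6 or its inverse. All moves have the following property.

> **(M)** They take $C$-arcs to $C$-arcs. At every stage, the arcs touching a free point $x$ are $s_x$ and, if $x\notin E$, one spoke. The arc $s_x$ is fixed, and the spoke at $x$ is taken to the spoke at $x$.

## 6. Freezing part of the target

Return to Proposition 5. Choose a countable set $C$ as in §5 that is adapted to $T$ and $T'$ and contains the points of their leaves in $P$. In the convergent case, also include the points that are lone in exactly one of them.

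By closing $C$ in countably many steps, we arrange that the following hold for $T$, and likewise for $T'$.

- **(C1)** For each $C$-cut $w$, the set $C$ contains a dense subset of $A_w$, and all points of $A_w$ that are not limits of $A_w$ from both sides.
- **(C2)** Every $C$-arc outside $T$ is incompatible with a $C$-arc of $T$.

In the weakly convergent case, put $E=\emptyset$. In the convergent case, let $E$ be the set of free lone points in $\bar P$, which is the same for $T$ and $T'$. By Lemma 2, $\bar P\setminus E$ is then the union of $\bar P\cap C$ and the sets $\overline{A_w}$ for the $C$-cuts $w\in P$. So §5 applies.

A *fan* of $T$ is specified by a $C$-box $B$ and $C$-cuts $w,q,q'$ such that:

- $q<q'$ lie in one segment, and $wq,wq'\in T$;
- the real length of $[q,q']$ is less than its distance from $w$.

The fan consists of $wq$, $wq'$, and the spokes of $T$ from $w$ at those free points between $q$ and $q'$ whose terminal box is a child of $B$.

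There are countably many fans. By (C1), the spoke of $T$ at any attached point belongs to one of them.

Let $V\subseteq T$ be given as a finite union of $C$-arcs and fans. A frame *carries* $V$ if it contains the endpoints of the $C$-arcs of $V$ and the boxes of its fans. A standard cluster is *$V$-standard* if it contains $V$ and its frame carries $V$. Enlarging the frame as in Lemma 6 preserves this property and fixes $V$.

The next lemma replaces $V$ by finite data.

**Lemma 7.** *If $F$ carries $V$, there are compatible sets $V_F\subseteq V^+$, on $F$ and $F^+$ respectively, with the following properties.*

(a) *For an arc on $F$, compatibility with $V$, with $V_F$, and with $V^+$ are equivalent.*

(b) *For a pattern $u$, we have $N(u)\supseteq V$ if and only if $u\supseteq V^+$.*

*In particular, $V$-standard clusters exist.*

*Proof.* Consider a fan with data $w,q,q'$, say with $w<q$. Let $Y$ be compatible with $wq$ and $wq'$. The crossing rule gives two facts.

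1. If one endpoint of $Y$ is strictly between $q$ and $q'$, the other is $w$ or lies in $[q,q']$.
2. For $q\le z\le q'$, the arc $Y$ is incompatible with $(w,z)$ exactly when $Y=(a,b)$ with $q\le a\le z<b\le q'$.

Each spoke of $V$ ends at a bead of some cell $Q$. All spokes of $V$ ending in $Q$ come from the same cut $w$. Otherwise, fact 1 would place the cut $w$ of each of two fans inside the interval $[q,q']$ of the other. Both intervals contain $Q$, so the length condition would make each shorter than the other.

For such a cell, let $c_Q$ join $w$ to the nearer of the two cuts of $F$ bounding $Q$. Let $V_F$ consist of the $C$-arcs of $V$ and the arcs $c_Q$. Obtain $V^+$ by adding the arcs $wv_Q$.

Suppose an arc is compatible with the $C$-arcs of $V$ and has no endpoint in $Q$. By fact 2, it is compatible with the spokes ending in $Q$ if and only if it is compatible with $c_Q$, and if and only if it is compatible with $wv_Q$. Replacing the spokes one cell at a time shows that $V^+$ is compatible and proves (a).

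If $N(u)\supseteq V$, its tree on $F$ is compatible with $V_F$, so it contains $V_F$. Its tethers show that $wv_Q\in u$. The converse is immediate, which proves (b).

Finally, extend $V_F$ to a tree $t$ on $F$, and extend $t\cup V^+$ to a tree on $F^+$. This gives a $V$-standard cluster. ∎

**Lemma 8.**

(a) *Any two $V$-standard clusters are connected by finitely many moves fixing $V$. If they have the same frame $F$, the moves can also fix their common arcs on $F$.*

(b) *Let $X$ be an arc on $F$ in a $V$-standard cluster with frame $F$. Let $Y$ be compatible with $V$ and exchangeable with $X$ on $F$. Then finitely many moves fixing $V$ carry $X$ to $Y$ and end at a $V$-standard cluster.*

*Proof.* First we lift mutations of trees. Suppose that trees $t,t'\supseteq V_F$ differ by one mutation. Its two arcs are exchangeable on $F$, hence on $F^+$, which has the same minimum and maximum. Apply Lemma 1(c) on $F^+$ with $U=(t\cap t')\cup V^+$. We obtain patterns containing $t\cup V^+$ and $t'\cup V^+$ that differ by this mutation. Their standard clusters differ by the same mutation.

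Next, consider two patterns containing the same set $t\cup V^+$. Lemma 1(b) connects them through such patterns. Each step changes the arc at one $v_Q$, so it is realized by a sweep fixing $V$.

(a) Pass to a common frame by Lemma 6. Connect the two trees on $F$ by Lemma 1(b), lift each mutation, and join successive lifts by sweeps.

(b) Lemma 1(c) gives trees containing $V_F$ that differ by the exchange of $X$ for $Y$. Lift this mutation. By (a), we can reach its source while fixing $X$. ∎

## 7. Bringing a thread to rest

Lemma 8 lets us insert and freeze more and more of $T$. For convergence, we must also prevent a thread from moving forever.

**Lemma 9.** *Let $X$ be a $C$-arc of a $V$-standard cluster. Finitely many moves fixing $V$, and ending at a $V$-standard cluster, carry $X$ to an arc of $T$ on the final frame.*

*Proof.* Let $\mathcal O$ be the set of arcs to which $X$ can be carried in this way, as arcs on the final frame. Suppose that $\mathcal O\cap T=\emptyset$.

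For $C$-arcs compatible with $V$, write $Y\sim Y'$ if they are exchangeable on all sufficiently large frames. We use three facts.

(i) *$\mathcal O$ is closed under $\sim$.* This follows from Lemmas 6 and 8(b).

(ii) *Given finitely many $C$-arcs of $T$, some member of $\mathcal O$ is compatible with all of them.* Use Lemmas 7 and 8(a) to insert these arcs while fixing $V$, and then enlarge the frame.

(iii) *No arc of $V$ strictly separates an endpoint of one member of $\mathcal O$ from an endpoint of another.* Indeed, let $Z\in V$. Two arcs compatible with $Z$ and on opposite sides of it are compatible with each other. So a mutation fixing $Z$ cannot take a thread across $Z$.

By (ii) and (C2), we can choose $X_n\in\mathcal O$ and $C$-arcs $Z_n\in T$ such that $X_n$ is incompatible with $Z_n$ but compatible with $Z_m$ for all $m<n$.

Apply Ramsey's theorem and pass to a subsequence. We may assume that each of the four sequences of endpoints has constant colour. We may also assume *homogeneity*: for any two of these sequences $\alpha,\beta$, possibly equal, the comparison of $\alpha_m$ with $\beta_n$ is the same for all $m<n$.

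Compatibility depends only on the colours of the endpoints and the order among endpoints of the same colour. So some endpoint $x_n$ of $X_n$ compares differently with corresponding endpoints $z_{n-1}$ of $Z_{n-1}$ and $z_n$ of $Z_n$, all three having one colour. By symmetry, assume that they are black, that $z_n$ is strictly increasing, and that
$$z_{n-1}\le x_n\le z_n.$$

Let $J$ be the set of black cuts $v$ with $z_1\le v\le z_n$ for some $n$. It is a cyclic interval. After discarding initial terms, $J$ contains no endpoint of the finitely many $C$-arcs of $V$.

A spoke of $V$ ending in $J$ beyond $z_2$ would separate $x_2$ from $x_n$ for large $n$, contrary to (iii). So after discarding two more terms, $J$ contains no endpoint of $V$. Every arc on $J$ is then compatible with $V$.

Incompatible arcs with four black endpoints are exchangeable. Thus any $C$-arc $(a,b)$ on $J$ satisfies
$$(a,b)\sim(b,z_n)\sim(z_n,z_{n+1})$$
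for large $n$. All $C$-arcs on $J$ are therefore connected by $\sim$.

We show that both $X_4$ and $Z_4$ are connected to these arcs. Let $W_n$ denote either $X_n$ or $Z_n$. It has a black endpoint $y_n$ with $z_{n-1}\le y_n\le z_n$. Call its other endpoint $y'_n$.

If $y'_4\in J$, there is nothing to prove. Otherwise $W_4$ crosses $Y=(z_2,z_7)$, and we claim that $W_4\sim Y$. This is clear if $y'_4$ is black. If it is white, homogeneity supplies the cut required for exchangeability:

| Role of $y'_4$ in $W_4$ | Case | Consequence | Required cut |
|---|---|---|---|
| left endpoint | $y'_4<z_2$ | $y'_4<z_1<z_2$ | $z_1$ |
| left endpoint | $y'_4>z_2$ | $z_2<y'_3<z_3<y'_4$ | $y'_3$ |
| right endpoint | $y'_4>z_7$ | $z_7<z_8<y'_4$ | $z_8$ |
| right endpoint | $y'_4<z_7$ | $y'_4<z_5<y'_6<z_7$ | $y'_6$ |

So $X_4$ and $Z_4$ are connected by $\sim$. By (i), $Z_4\in\mathcal O\cap T$, a contradiction. ∎

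## 8. Proof of Proposition 5

Fix a standard cluster $N_0$. We construct a sequence from $N_0$ towards $T|_P$. The same construction applies to $T'$, since $C$ and $E$ serve both clusters. Reversing the first sequence and joining the two at $N_0$ gives the required long sequence.

Enumerate the $C$-arcs of $T|_P$ and the fans as $U_1,U_2,\dots$. Enumerate the $C$-arcs of $N_0$ as $X_1,X_2,\dots$, repeating terms if a list is finite. Put $V_0=\emptyset$.

Suppose that $N_{n-1}$ is $V_{n-1}$-standard. By Lemmas 7 and 8, move to a $(V_{n-1}\cup U_n)$-standard cluster while fixing $V_{n-1}$. By Lemma 9, carry the thread of $X_n$ to an arc $Y_n\in T$ while fixing $V_{n-1}\cup U_n$. Call the resulting cluster $N_n$, and put
$$V_n=V_{n-1}\cup U_n\cup\{Y_n\}.$$

Each stage takes finitely many moves. Every $C$-arc and every spoke of $T|_P$ is eventually fixed. Every thread on $C$-arcs comes to rest in $T$.

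It remains to treat the free points at which $T$ contains the twin of the spoke instead of $s_x$. By (M), in any cluster occurring during a move we may replace $s_x$ by the twin of its current spoke, for any set of free points $x\notin E$.

The result is compatible, because a twin behaves like its spoke relative to arcs not touching $x$. It is maximal, because the components and all arcs used in the maximality arguments of §5 are unchanged. Hence any set of such replacements, performed at distinct times, is a continuous mutation.

After stage $n$, insert one continuous mutation making this replacement at every point not yet treated whose spoke lies in $V_n$ and whose twin lies in $T$. Keep these replacements during all later moves. Those moves fix the spokes concerned, so they remain continuous mutations.

Every free point of $\bar P$ is lone or attached in $T$. By Lemma 2(b), every arc of $T|_P$ is now eventually present. This is weak convergence.

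In the convergent case, every free point outside $E$ is attached in $T$. By (M), its two threads stay at that point and come to rest on the two arcs of $T$ touching it. The threads $s_x$ with $x\in E$ never move. All other threads are on $C$-arcs and have been brought to rest. So the sequence converges. ∎

This completes the proof of Theorem A and of the equivalence of (1)–(3) in Theorem B.

## 9. The components

**End of the proof of Theorem B.** Use the notation of §4. The set of condensation points of $L_0$ is the closure $\overline L$. We claim that $\overline L$ and the set of two-point blocks differ by a countable set.

The lamination $\overline L$ has countably many complementary regions in the open disc, each with countably many sides. A two-point block outside $\overline L$ runs through one of these regions, and different blocks run through different regions.

Conversely, a chord of $\overline L$ that is not a side of a region is a limit of $L$ from both sides. Such chords have pairwise disjoint endpoints. So all but countably many have ordinary endpoints, and these endpoints form a block. This proves the claim.

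Take $L_0$ to be the set of leaves of $T$. By Lemma 4, every block of two ordinary points is a leaf of $T$. Hence the leaves of $T$ differ from $\Lambda(T)=\overline L$ by a countable set. This proves (4)⇒(3), and the converse is immediate.

Given an arbitrary $L_0$, choose a tree on each small block and a standard cluster with $E=\emptyset$ on each large block. Their union is a cluster by Lemma 4. Each standard cluster has only countably many leaves. By the claim, the resulting cluster $T$ has $\Lambda(T)=\overline L$. ∎

**Proof of Corollary C.** Fix $x\notin S$ and a small $\varepsilon>0$. For $1\le\lambda\le2$, the families of chords
$$\{x-r,\ x+\lambda r\},\qquad 0<r<\varepsilon,$$
give distinct perfect laminations. So $\mathbf E_w$, and hence $\mathbf E$, has at least $2^{\aleph_0}$ path components.

By Lemma 2, the points that are not lone form, up to a countable set, the union of countably many sets $\overline{A_w}$ and the endpoints of $\Lambda(T)$. This union is σ-compact. By Theorem A, the component of $T$ is therefore determined by a closed set of chords and a σ-compact set of points. There are only $2^{\aleph_0}$ such pairs.

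The projectives span $K_0$, so Theorem A gives the stated criterion. A cluster generating the bounded derived category also spans $K_0$. Finally, the injectives have the same supports as the projectives of the opposite quiver. They therefore span $K_0$, and by Lemma 1(a) they form a cluster. ∎

**Example.** The two classifications differ. Let $S=\emptyset$. Choose a cluster $T$ containing the open dyadic subintervals $(k2^{-j},(k+1)2^{-j})$ of $(0,1)$, and the intervals $(-\infty,x]$ for $x<0$ or $x\ge1$.

This cluster has only countably many leaves, but every non-dyadic point of $(0,1)$ is lone. So $T$ is the weak limit of a long sequence starting at the projectives, but it is not strongly reachable from them.
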